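\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\roman*)}

\title{Meeting Expectations: Stochastic Dominance in Infinite Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Background uncertainty can make the option with greater expected value stochastically dominant. Tarsney has argued that it thereby supports expectational reasoning in ordinary cases but not in Pascalian ones. His argument takes the background to be a real number, and he leaves open what happens if the universe is infinite. I answer this question for options that affect finitely many locations, assuming that worlds which differ at finitely many locations are compared by summing the differences. Every background splits into a part on which worlds have real-valued totals and a part on which every option dominates every option. The second part is no curiosity: it is all there is when local values are random, independent and identically distributed. Consistency is restored if dominance arguments may compare only worlds whose difference is bounded, or has finite mean, and no weaker limit on size will do. Once dominance is limited in this way, a single fixed background makes it coincide \emph{exactly} with the ordering by expected value, however Pascalian the gambles. Heavy tails are not needed, and with the finite-mean limit neither is independence of the gamble from the background. Even additivity can be dropped: for any Borel, finitely anonymous axiology on finitely many welfare levels, dominance alone yields a utilitarian ordering of prospects.
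\end{abstract}

\section{Introduction}
\label{s:intro}

Someone who cares about saving lives can obey every axiom of expected utility theory and still pass up an even chance of saving a thousand in order to save one. If that is a mistake, we need an account of what the mistake is. \citet{tarsney} offers a very economical one. The agent cares about the sum of her own contribution and a \emph{background} that she cannot affect and knows little about. When the background is counted, the option with the greater expected contribution often stochastically dominates its rival. Yet no real-valued background does this for all options. However uncertain it is, it leaves the agent free to refuse a gamble whose advantage rests on a small enough chance of a large enough prize. So dominance seems to give us ordinary expectational reasoning without Pascalian fanaticism.

The phenomenon was found independently by \citet{pst}, who proved that whenever one gamble has a greater finite mean than another, some independent background makes it dominant. Later work has determined how large the background must be \citep{mpst}, drawn consequences for heavy-tailed gambles \citep{fmt}, and treated vector payoffs \citep{whitmeyer}. Throughout this literature the background is a number or a finite vector, and it must be large enough for the gambles at hand. But Tarsney's background is the value of the rest of the universe, and the universe may be infinite. He regards this as the most serious objection to his case for a suitable background (his \S6.1), and he leaves it unresolved, on the ground that an answer must await an axiology for infinite worlds (his \S9.6).

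I will show that we need not wait. One widely shared principle of infinite axiology settles the matter, and the answer has three parts. First, unrestricted dominance reasoning is consistent only where worlds can be given real-valued totals. In a statistically homogeneous universe it either gains nothing from the background or collapses. Second, the collapse has an exact cause: it comes from comparing worlds whose difference has infinite expected size. Third, when such comparisons are excluded, the same infinite backgrounds make dominance coincide with expected value. This last result is the main one. It derives risk neutrality, at all stakes and all probabilities, without completeness, continuity, the independence axiom, or any tailoring of the background to the gamble. It also leaves no room for a Pascalian threshold.

\S\ref{s:sd} explains how to state dominance for infinite worlds, and \S\ref{s:setup} supplies the formal framework. \S\ref{s:results} presents the central theorems and their implications. \S\ref{s:nonadd} removes the assumption that value is additive. \S\ref{s:limits} marks the limits of the argument, and \S\ref{s:conclusion} concludes. All proofs are in the appendix.

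\section{Stochastic dominance without real-valued payoffs}
\label{s:sd}

Call two worlds \emph{variants} if they differ at only finitely many locations. Until \S\ref{s:nonadd}, my one assumption about betterness is this.

\begin{description}
\item[Finite Sum] A world is at least as good as one of its variants if and only if the sum of their local differences is non-negative.
\end{description}
This is common ground among the usual extensions of totalism to infinite worlds.\footnote{See \citet{vk}, \citet{bm} and \citet{gl}. \citet{tw} study how risk-neutral totalism can be extended to infinite worlds. Risk neutrality is a starting point for them, whereas here it is a conclusion.}

For real payoffs, stochastic dominance has two equivalent definitions. The \emph{threshold} definition requires the dominant option to give at least as great a chance of reaching each payoff. The \emph{matching} definition requires that the outcomes of the two options can be paired off, without changing the distribution of either, so that the dominant option never does worse. For partially ordered outcomes the two come apart, and there are good reasons to prefer the second \citep{russell}. It is also the one that follows from the usual two premises in favor of dominance.

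\begin{description}
\item[Interchangeability] Prospects with the same probability distribution over worlds are interchangeable in any comparison.
\item[Statewise Dominance] A prospect that is surely at least as good as another, and better with positive probability, is to be preferred.
\end{description}
I will use the matching definition. Corollary \ref{c:threshold} covers the threshold definition as well.

\section{Formal setup}
\label{s:setup}

The set of \emph{locations} is $I=\Z^k$, for some $k\geq1$, and a \emph{world} is an element of $\R^I$. For variants $w,w'$, put
\[
\sigma(w-w')=\sum_i (w_i-w'_i),\qquad \|w-w'\|=\sum_i|w_i-w'_i|.
\]
They are \emph{$C$-close} if they differ at no more than $C$ locations and $\|w-w'\|\leq C$. A \emph{tail event} is a Borel set of worlds that contains all variants of its members, and $\T$ is the $\sigma$-field of tail events.

The \emph{background} is a random world $Z$ with law $P$. An \emph{option} is a random variant $W$ of $Z$, which may depend on $Z$ in any way. An \emph{independent gamble} is an option $Z+X$ obtained by adding, at the origin, a real random variable $X$ independent of $Z$. It is \emph{bounded} if $X$ is. Conditioning on $\T$ means conditioning on the tail events that $Z$ belongs to.

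A \emph{rematching} of $W$ and $W'$ is a pair $(V,V')$ of random variants such that $V$ has the law of $W$ and $V'$ has the law of $W'$. Its \emph{gain} is $\sigma(V-V')$ and its \emph{size} is $\|V-V'\|$. It is \emph{bounded} if $V$ and $V'$ are almost surely $C$-close for some constant $C$, and \emph{tame} if its size has finite mean.

\begin{description}
\item[Dominance] $W$ \emph{dominates} $W'$ if some rematching has a gain that is almost surely non-negative and is positive with positive probability. $W$ \emph{boundedly} (or \emph{tamely}) dominates $W'$ if that rematching can be chosen bounded (or tame).
\end{description}
Bounded dominance makes no mention of expectations. It applies Statewise Dominance only where a limited number of locations are affected by a limited amount, though which locations these are may depend on the state.

We also need to say how much room for variation a background has. A \emph{move} is a pair $(U,U')$ of random variants whose laws are absolutely continuous with respect to $P$. Its \emph{increment} is $\sigma(U'-U)$. A number $a$ is a \emph{step, with constant $C$}, if for every Borel set $A$ with $P(A)>0$ and every $\eps>0$ there is a move such that, almost surely, $U$ and $U'$ lie in $A$, are $C$-close, and have increment within $\eps$ of $a$. Informally, whatever we learn about the background, there remains somewhere a local alteration worth about $a$ that is compatible with it.\footnote{Apart from the bound $C$, steps are the \emph{essential values} of ergodic theory \citep{schmidt77}.}

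The background has \emph{grain} $G$, a closed subgroup of $\R$, if its steps form a dense subset of $G$ and every move has its increment in $G$ almost surely. It is \emph{flexible} if it has grain $\R$, and \emph{rigid} if it has grain $\{0\}$.\footnote{Rigidity says that the total in each finite region is almost surely determined by what lies outside it, as in \citet{gp}. If it is not so determined, resampling the region gives a move with non-zero increment.} Finally, the background is \emph{stationary} if $P$ is invariant under translations of $I$, and \emph{ergodic} if in addition every invariant event has probability $0$ or $1$.

\section{Stochastic dominance under an infinite background}
\label{s:results}

\subsection{How an infinite background generates too much dominance}
\label{s:coins}

Let the local values be independent fair coin flips, worth $0$ or $1$, and list the locations in some order. Read along the list until the zeros first outnumber the ones, which almost surely happens. Then reverse every digit you have read. The new world differs from the old at finitely many places and contains exactly one more unit of value. But the operation preserves probabilities: it is undone by reading until the ones first outnumber the zeros, and it exchanges initial segments of equal length. So the background dominates itself.\footnote{The construction is the reflection principle for random walks. Dominance is known to conflict with other principles for unbounded gambles and populations \citep{ssk,goodsell}, and with symmetry for non-measurable wagers \citep{pruss}. Here local values are bounded, everything is measurable, and only Finite Sum and the two premises of \S\ref{s:sd} are used.}

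\subsection{Dichotomy Theorem}

The first theorem says exactly when this happens. It makes no assumption about the background.

\begin{thm}[Dichotomy Theorem]
\label{t:dich}
For every background there is a tail event $F$, unique up to null sets, with the following properties.
\begin{enumerate}
\item There is a Borel function $\tau\colon F\to\R$ such that $\tau(w)-\tau(w')=\sigma(w-w')$ for all variants $w,w'\in F$.
\item For all options $W,W'$ and every real $c$, there is a rematching $(V,V')$ whose gain exceeds $c$ almost surely on the event $V\notin F$.
\end{enumerate}
\end{thm}

On $F$, worlds have something that behaves like a total, and one can apply Tarsney's theory with $\tau(Z)$ as the background payoff. Off $F$, every option beats every option by any margin. Changing the definition of dominance or enriching the axiology does not help.

\begin{cor}
\label{c:threshold}
Suppose $P(F)=0$. For any preorder on worlds that satisfies Finite Sum, and any world $x$, all options give the same probability of a world at least as good as $x$. If that event is not measurable, they give it the same inner probability.
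\end{cor}
On the threshold definition, then, nothing dominates anything, and a theory that forbids only dominated options permits pointless destruction.\footnote{For independent, identically distributed local values, this is closely related to the zero--one law of \citet{hs} and to the incomparability results of \citet{zame}.}

\subsection{Homogeneity Theorem}

Which side of the dichotomy are we on? A natural model of an infinite universe treats all regions as statistically alike.

\begin{thm}[Homogeneity Theorem]
\label{t:hom}
Suppose the background is stationary.
\begin{enumerate}
\item Every move has increment zero almost surely on the event $U\in F$. Hence, if $P(F)>0$, independent gambles $Z+X$ and $Z+Y$ have a rematching with non-negative gain if and only if $\Pr(X>x)\geq\Pr(Y>x)$ for all $x$.
\item If the background is ergodic, it has a grain, which is $\{0\}$, $h\Z$ for some $h>0$, or $\R$. In the first case $P(F)=1$, and in the other two $P(F)=0$.
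\item If $s$ and $s'$ almost surely belong to the support of the conditional law of $Z_0$ given all other locations, then $s'-s$ is a step.
\end{enumerate}
\end{thm}

So in a homogeneous universe, unrestricted dominance either ranks independent gambles just as it would with no background, or collapses. By (iii), independent and identically distributed local values have as their grain the closed group generated by the differences of their possible values. Coin flips have grain $\Z$. Uniform or Gaussian values are flexible. So is any mixture of such hypotheses whose supports share an interval.

\subsection{Expectation Theorem}

The rematching in \S\ref{s:coins} has infinite expected size. Tame rematchings cannot create value in this way, since all tame rematchings of two given options have the same expected gain (Lemma \ref{l:cons}). Tame dominance is therefore asymmetric. One might fear that it is also very weak. In fact it is as strong as it could be.

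\begin{thm}[Expectation Theorem]
\label{t:exp}
Suppose the background is flexible.
\begin{enumerate}
\item For bounded independent gambles,
\begin{align*}
\E X>\E Y &\iff Z+X \text{ boundedly dominates } Z+Y\\
&\iff Z+X \text{ tamely dominates } Z+Y.
\end{align*}
\item Let $W,W'$ be any options such that $\E\|W-W'\|<\infty$ and $\E[\sigma(W-W')\mid\T]$ is a constant $m$. Then $W$ tamely dominates $W'$ if and only if $m>0$. Moreover, for every $\eps>0$, some tame rematching has gain almost surely within $\eps$ of $m$.
\end{enumerate}
If instead the grain is $h\Z$, the equivalences in (i) and (ii) hold for options that change the total by multiples of $h$.
\end{thm}

The condition on $\T$ holds if $\sigma(W-W')$ is independent of the background. It also holds, whatever the dependence, if tail events are trivial, as they are when local values are independent.

The idea behind (i) is that a flexible background contains finite backgrounds of every size. Its worlds can be sorted into ladders, on which neighboring rungs differ by a step, in such a way that the number of the rung has any distribution we please. Given two gambles, we choose that distribution wide enough for Tarsney's argument to apply. The background itself never changes. We only sort it differently for different gambles.

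Part (ii) rests on a stronger fact, which says that conservation of expectation is the \emph{only} constraint on tame rematchings. For use in \S\ref{s:nonadd}, I state it for local values in $\R^d$. The definitions are unchanged, with $|\cdot|$ the Euclidean norm.

\begin{thm}[Transfer Theorem]
\label{t:trans}
Suppose the background has grain $G$, where $G$ is $\R^d$ or a discrete subgroup of it. Let $W$ be an option with $\sigma(W-Z)\in G$, and let $T$ be an integrable $G$-valued random vector with $\E[T\mid\T]=0$. For every $\eps>0$ there is, on an extension of the probability space, a variant $\tilde W$ of $W$ with the same law as $W$ such that $\E\|\tilde W-W\|<\infty$ and, almost surely,
\[
\sigma(\tilde W-W)\in G\qquad\text{and}\qquad|\sigma(\tilde W-W)-T|<\eps.
\]
Conversely, $\E[\sigma(\tilde W-W)\mid\T]=0$ for every variant $\tilde W$ with the law of $W$ and $\E\|\tilde W-W\|<\infty$.
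\end{thm}

In effect, an infinite background sells any actuarially fair insurance policy, and buying one leaves the distribution over worlds unchanged.\footnote{There is an analogy with the theorem of \citet{kochergin} that, over an aperiodic ergodic transformation, integrable functions with equal means are approximately cohomologous. Here there is no given transformation. The task is to construct one with a prescribed increment and integrable size.}

\subsection{Sharpness Theorem}

Tameness may look like a restriction chosen to produce the desired result. But it is exactly the boundary of consistency.

\begin{thm}[Sharpness Theorem]
\label{t:sharp}
Suppose the background has a non-zero step, and let $R\geq1$ be any random variable with $\E R=\infty$. Any two bounded independent gambles, taken in either order, have a rematching whose gain is almost surely positive and whose size is stochastically at most $KR$, for some constant $K$.
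\end{thm}

Say that a \emph{size limit} is a non-empty class of distributions on $[0,\infty)$ that is closed downward in the stochastic order and closed under $R\mapsto K(1+R)$ for all $K>0$. Theorems \ref{t:exp} and \ref{t:sharp} immediately give:

\begin{cor}
Fix a flexible background and a size limit, and admit only rematchings whose size obeys the limit. Among bounded independent gambles, dominance is then exactly the strict ordering by expected value if every distribution in the class has finite mean. Otherwise every gamble dominates every gamble.
\end{cor}

\subsection{Illustrations and implications}

Suppose you can save $10$ lives for certain, or bring about $10^{52}$ lives with probability $10^{-30}$. With a background whose interquartile range is $10^9$ lives, \citet[\S5.4]{tarsney} finds that a long shot of this kind is not dominant unless its probability is around $10^{-8}$ or more. Now let the background be the coin flips of \S\ref{s:coins}, with one life as the unit. By Theorem \ref{t:exp}, the long shot boundedly dominates the sure thing. Likewise, every sure number of lives is boundedly dominated by some truncation of the St.\ Petersburg game.

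The best-known arguments for fanaticism assume that rankings of prospects are separable from, or independent of, what happens in unaffected parts of the world \citep{wilkinson,bt}. No such premise is used here. Interchangeability and the bounded case of Statewise Dominance suffice. In a flexible universe, someone who accepts Finite Sum and wishes to decline the long shot must reject one of those two.

\section{Non-additive axiologies}
\label{s:nonadd}

Finite Sum builds in additivity across locations. That assumption too can be removed. Let each location be in one of a finite set $S$ of states, such as welfare levels together with an `empty' state. Suppose the background is stationary, has trivial tail events, and almost surely gives each state positive conditional probability at the origin, given all other locations. Independent and identically distributed states with full support are an example.

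Let the axiology be any Borel preorder $\succcurlyeq$ on $S^I$ that is \emph{finitely anonymous}: permuting finitely many locations always gives an equally good world. A rematching is now tame if the expected number of locations at which its worlds differ is finite. $W$ tamely dominates $W'$ if some tame rematching has $V\succcurlyeq V'$ almost surely and $V\succ V'$ with positive probability. For options that differ at a finite expected number of locations, define $m(W,W')\in\R^S$ by
\[
m(W,W')_s=\sum_i\big(\Pr(W_i=s)-\Pr(W'_i=s)\big).
\]

\begin{thm}[Aggregation Theorem]
\label{t:agg}
Under these assumptions there is a convex cone $\mathcal K\subseteq\R^S$ such that, for all options $W,W'$ that differ at a finite expected number of locations,
\[
W\text{ tamely dominates }W'\iff m(W,W')\in\mathcal K\ \text{ and }\ -m(W,W')\notin\mathcal K.
\]
Suppose further that any two variants are comparable, and that it is not almost sure that all variants of $Z$ are equally good. Then there is a non-constant $u\colon S\to\R$ such that $W$ tamely dominates $W'$ whenever $\E\sum_i\big(u(W_i)-u(W'_i)\big)>0$, and does not when this expectation is negative.
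\end{thm}

So dominance depends only on the expected numbers of locations in each state, and not on how their fates are correlated. This is the form of the utilitarian conclusions of \citet{harsanyi} and \citet{mmt}. Those theorems start from principles that tie the social ranking to individuals' prospects. Here the only evaluative premises concern worlds. \citet{tt} show that many particular non-additive axiologies approach additive ones as a finite background population grows. Theorem \ref{t:agg} is an exact counterpart that covers every Borel, finitely anonymous axiology, and it determines attitudes to risk as well.

\section{Limits of the argument}
\label{s:limits}

Four limits should be kept in view. First, I have not treated options that affect infinitely many locations.

Second, rematchings never cross tail events. If an agent gives some credence to a finite universe, an option is dominant for her only if it is at least weakly dominant on that hypothesis, and Tarsney's threshold can survive there. The theorems say what her hypotheses of a flexible infinite universe contribute: no constraint at all under unrestricted dominance, and exactly the expectational constraint under tame dominance.

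Third, Theorem \ref{t:hom}(i) concerns what follows from Finite Sum. An axiology that also compared worlds which are not variants might get more from a rigid background. The collapse, by contrast, holds for every axiology that satisfies Finite Sum.

Fourth, one could limit the \emph{place} of a rematching instead of its size, by requiring all differences to fall in a region fixed in advance. This returns us to the finite theory, and I have not classified what it yields. If local values are bounded, it cannot even favor an even chance of $+2$ or $-1$ over doing nothing, since that gamble lowers the worst possible total in any region containing it.

\section{Conclusion}
\label{s:conclusion}

With a real-valued background, stochastic dominance approximates expectational reasoning and stops short of its most extreme verdicts. That compromise depends on the world's having a total. With a flexible infinite background, unrestricted dominance is inconsistent, and every consistent limit on the size of its comparisons turns it, for bounded gambles, into expected value maximization. The argument from background uncertainty thus becomes a complete argument for risk neutrality, Pascalian cases included.

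\appendix
\section{Proofs of theorems}

All spaces are standard Borel, so conditional laws exist, and I extend probability spaces freely. Fix finite boxes $\Lambda_n\uparrow I$, and let $\mathcal F_n$ be generated by the locations outside $\Lambda_n$. The lemmas, and the proofs of Theorems \ref{t:hom}(iii) and \ref{t:trans}, allow local values in $\R^d$.

I use two standard facts about convex hulls. The mean of an integrable random vector with values in a set $A\subseteq\R^d$ lies in the convex hull of $A$. And if a lattice vector is a convex (or non-negative) combination of finitely many lattice vectors, the coefficients can be taken rational.

\subsection{Four tools}

Suppose a random tuple ends with $U$, and $(Q,Q')$ is a random pair with $\mathrm{law}(Q)\ll\mathrm{law}(U)$. To \emph{append} this pair, draw $(Q,Q')$ and then draw the earlier entries from their conditional law given $U=Q$. The initial part of the new tuple has a law absolutely continuous with respect to the old one, so it keeps all almost sure properties.

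Taking $A=\{d\nu/dP>0\}$ in the definition of a step gives a move with both laws $\ll\nu$, for any non-zero $\nu\ll P$. So a step can be appended to any tuple whose last entry has law $\nu\ll P$, and the new entry has law $\ll\nu$. In particular, steps form a group, and their constants add.

\begin{lem}[Conservation]
\label{l:cons}
If $V,V'$ are random variants with $\E\|V-V'\|<\infty$ and $B$ is a tail event, then $\E[\sigma(V-V');V\in B]$ is determined by the laws of $V$ and $V'$.
\end{lem}
\begin{proof}
We may take $d=1$. The events $V\in B$ and $V'\in B$ coincide, so by Fubini's theorem
\[
\E[V_i-V'_i;V\in B]=\int\big(\Pr(V_i>x,\,V\in B)-\Pr(V'_i>x,\,V'\in B)\big)\,dx.
\]
Sum over $i$, using dominated convergence.
\end{proof}

Let each member $c$ of a measurable space $\mathcal C$ be assigned, measurably, a finite measure $\ell_c$ of mass at least $1$ on a space $E$. The \emph{load} of a measure $\gamma$ on $\mathcal C$ is $\int\ell_c\,d\gamma(c)$.

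\begin{lem}[Exhaustion]
\label{l:exh}
For every finite measure $\mu$ on $E$ there is a $\gamma$ with load at most $\mu$ such that no non-zero measure on $\mathcal C$ has load at most the remainder $\nu=\mu-\mathrm{load}(\gamma)$.
\end{lem}
\begin{proof}
Choose $\gamma_1,\gamma_2,\dots$ in turn, each with a load that fits in what remains of $\mu$ and has at least half the supremum of the masses of such loads. The masses are summable, so the suprema tend to zero. Take $\gamma=\sum_n\gamma_n$.
\end{proof}

For a finite tuple $c=(e_1,\dots,e_n)$, I always take $\ell_c=\sum_k\delta_{e_k}$. If a random $n$-tuple in $\mathcal C$ has all its entries with laws $\ll\nu$, we can restrict to an event on which their densities are bounded and scale down. This gives a non-zero measure with load at most $\nu$. So \emph{the remainder in Lemma \ref{l:exh} supports no such tuple}.

The next lemma is a weak form of maximal coupling \citep{goldstein}.

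\begin{lem}[Bridges]
\label{l:bridge}
Let $z$ be a Borel map from $E$ to worlds, and let $\alpha,\alpha'$ be finite measures on $E$. Suppose no tail event $B$ has $\alpha(z\notin B)=\alpha'(z\in B)=0$. Then there is a random pair $(e,e')$, with laws $\ll\alpha$ and $\ll\alpha'$ respectively, such that $z(e)$ and $z(e')$ are variants.
\end{lem}
\begin{proof}
If for each $n$ some $B_n\in\mathcal F_n$ separated the measures in this way, so would the tail event $\limsup B_n$. So for some $n$ the distributions of $z$ outside $\Lambda_n$ under $\alpha$ and $\alpha'$ have a non-zero common part. Draw the outside from that part, normalized, and then draw $e$ and $e'$ from their conditional laws.
\end{proof}

The last tool is a version of Rokhlin's tower construction.

\begin{lem}[Towers]
\label{l:tower}
Let $a$ be a step with constant $C$, let $\rho\ll P$ be a probability measure, let $H\geq2$ be an integer, and let $\eta>0$. There are random variants $U,U'$, each with law $\rho$, and an \emph{exceptional event} of probability $1/H$, with the following properties. Off that event they are $C$-close, with increment within $\eta$ of $a$. On it they are $(H-1)C$-close, with increment within $\eta$ of $-(H-1)a$.
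\end{lem}
\begin{proof}
Let $\mathcal C$ consist of the tuples $(z_1,\dots,z_H)$ whose consecutive entries are $C$-close with increment within $\eta/H$ of $a$. By appending steps, every non-zero $\nu\leq\rho$ supports a random such tuple. So Lemma \ref{l:exh} gives a $\gamma$ with load exactly $\rho$. Draw a tuple from $H\gamma$ and an independent uniform index $j$. Put $(U,U')=(z_j,z_{j+1})$, where $z_{H+1}=z_1$. The exceptional event is $j=H$.
\end{proof}

\subsection{Dichotomy Theorem}

The first part of the argument adapts the principle that tight cocycles are coboundaries \citep{ms}.

\begin{proof}[Proof of Theorem \ref{t:dich}]
Let $S_n(w)=\sum_{i\in\Lambda_n}w_i$. Let $c_n$ be the least integer $j$ that maximizes $P(j\leq S_n<j+1\mid\mathcal F_n)$, and put $\tau_n=S_n-c_n$. Then $\tau_n(w)-\tau_n(w')=\sigma(w-w')$ whenever $w$ and $w'$ agree outside $\Lambda_n$.

The functions $f_n(w,t)=\mathbf 1\{|\tau_n(w)-t|\leq2\}$ are bounded in $L^2(P\times\mathrm{Leb})$. Pass to a weakly convergent subsequence. By Mazur's lemma there are convex combinations $g_n$ of $\{f_j:j\geq n\}$ that converge to the weak limit in norm and almost everywhere. Define $f=\liminf g_n$ at every point. Then $\int f(w,t)\,dt\leq4$ by Fatou's lemma, and for all variants and all $t$,
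\[
f\big(w,\,t+\sigma(w-w')\big)=f(w',t).
\]
So $F=\{w:\int f(w,t)\,dt>0\}$ is a tail event. Taking $\tau(w)$ to be the least median of the measure $f(w,t)\,dt$ proves (i).

For (ii), weak convergence gives
\[
q_n:=P(0\leq\tau_n<1,\,F^c)\leq\tfrac12\int_{F^c}\int_{-1}^1f_n\,dt\,dP\longrightarrow0.
\]
Let $\rho$ be a probability measure with $\rho\leq M\,P|_{F^c}$ for some constant $M$. Since $F^c\in\mathcal F_n$, the choice of $c_n$ implies $\rho(j\leq S_n<j+1)\leq Mq_n$ for every $\mathcal F_n$-measurable integer $j$. Let $U,U'$ have law $\rho$, agree outside $\Lambda_n$, and be conditionally independent given the outside. For each positive integer $b$,
\[
\Pr(|\sigma(U'-U)|\leq b)\leq(2b+1)Mq_n.
\]
By symmetry, for large $n$ we have
\begin{equation}
\label{e:third}
\Pr(\sigma(U'-U)>b)\geq\tfrac13.
\end{equation}

Now consider any measure on triples $(z,w,w')$ of mutual variants whose $z$-marginal is at most $P|_{F^c}$. Split it into countably many pieces, on each of which $|\sigma(w-z)|$ and $|\sigma(w'-z)|$ are bounded by some $r$. On each piece, normalized, apply \eqref{e:third} to the $z$-marginal with $b\geq c+2r$. Draw $w'$ from its conditional law given $z=U$, and draw $\tilde w$ from the conditional law of $w$ given $z=U'$. Replace the triple by $(U',\tilde w,w')$. This preserves all three marginals, and $\sigma(\tilde w-w')>c$ on at least a third of the mass.

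Start with the law of $(Z,W,W')$ restricted to $Z\notin F$. Apply this operation, set aside the successful mass, and repeat on the rest. After $n$ rounds, mass at most $(2/3)^n$ remains. The parts set aside, together with the original law on $Z\in F$, form the required rematching.

For uniqueness, suppose $F'$ and $\tau'$ also work and $B=F'\setminus F$ has positive probability. Apply (ii) for $F$ with $W=W'=Z$ and $c=0$. Then $\tau'(V)>\tau'(V')$ whenever $V\in B$, although $\mathbf 1_B\arctan\tau'$ has the same mean at $V$ and at $V'$. This is impossible, and the roles of $F$ and $F'$ are symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:threshold}]
Let $A$ be a Borel set of worlds at least as good as $x$. Let $A^+$ be the set of $w$ such that $\sigma(w-w')>0$ for some variant $w'\in A$. It is analytic, hence universally measurable, and its members are at least as good as $x$. A rematching with positive gain gives $\Pr(W\in A^+)\geq\Pr(W'\in A)$. Take the supremum over $A$, and then exchange $W$ and $W'$.
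\end{proof}

\subsection{Homogeneity Theorem}

The argument moves a local alteration far away, in the spirit of \citet{schmidt97}.

\begin{proof}[Proof of Theorem \ref{t:hom}]
Call a non-zero measure $\pi$ on pairs of worlds a \emph{patch} if both its marginals are at most $P$ and, for some finite $\Lambda$ and some $C$, its pairs agree outside $\Lambda$ and are $C$-close. Every move is covered by countably many events on each of which its law is a multiple of a patch. (Bound the region, the size, and the two densities.) Let $f\leq1$ be the density of the first marginal of $\pi$, and let $\bar f$ be its conditional expectation given the invariant events.

\emph{Claim: if $c:=\int_A\bar f\,dP>0$, some translate of $\pi$ gives $A\times A$ positive mass.} Choose $A_0$, depending on finitely many locations, with $P(A\triangle A_0)<c/4$. For all but finitely many translations $g$, the translate $\pi_g$ alters none of those locations. So $\pi_g(A_0\times A_0)=\int_{A_0}f_g\,dP$, where $f_g$ is the translate of $f$. By the mean ergodic theorem, the averages of these numbers over large boxes tend to $\int_{A_0}\bar f\,dP>3c/4$. Hence for some $g$,
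\[
\pi_g(A\times A)\geq\pi_g(A_0\times A_0)-2P(A\triangle A_0)>0.
\]

(i) If the first assertion fails, there is a patch that starts in $F$ and whose increments exceed some $\eps>0$ in absolute value. Since $\bar f>0$ almost everywhere on $\{f>0\}$, there is an interval $J$ of length $\eps$ such that the claim applies to $A=\{w\in F:\tau(w)\in J\}$. But variants in $A$ have increments at most $\eps$ in absolute value, a contradiction.

Write a rematching of two independent gambles as $(Z_1+X_1,\,Z_2+Y_1)$, where $(Z_1,X_1)$ has the law of $(Z,X)$ and $(Z_2,Y_1)$ has the law of $(Z,Y)$. Then $(Z_1,Z_2)$ is a move. On the event $\{Z_1\in F\}=\{Z_2\in F\}$ the gain is therefore $X_1-Y_1$. Conditioning on that event does not change the law of $X_1$ or of $Y_1$. So a non-negative gain implies the stated inequalities. Conversely, if they hold, couple $X$ and $Y$ by quantiles and leave $Z$ alone.

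(ii) Let $a$ be in the support of the increment of a patch. For each $\eps$, restrict the patch to increments within $\eps$ of $a$. By ergodicity $\bar f$ is a positive constant, so the claim applies to every $A$ of positive probability. Hence $a$ is a step. Thus every move has its increment in the closure $G$ of the group of steps, and $G$ is the grain.

If $G=\{0\}$, Theorem \ref{t:dich}(ii) with $W=W'=Z$ forces $P(F)=1$. If there is a non-zero step and $P(F)>0$, then taking $A=F$ in the definition of a step contradicts (i).

(iii) Let $0<\eps\leq1$. Resample the origin given all other locations, and restrict to the event that the old and new values are within $\eps/2$ of $s$ and $s'$ respectively. This is a patch with $C=|s'-s|+1$. An invariant event $B$ agrees almost surely with a tail event, as one sees by approximating it by cylinders and translating them far away. So $\int_Bf\,dP=\int_Bpp'\,dP$, where $p,p'>0$ are the conditional probabilities of the two neighborhoods. Thus $\bar f>0$ almost surely, and the claim shows that $s'-s$ is a step.
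\end{proof}

\subsection{Transfer Theorem}

\begin{proof}[Proof of Theorem \ref{t:trans}]
The converse follows from Lemma \ref{l:cons}, applied to $(\tilde W,W)$ and $(W,W)$. The construction has four stages.

\emph{1. Reduction to a lattice.} If $G$ is discrete, put $\Gamma=G$. Otherwise choose linearly independent steps $a_1,\dots,a_d$ with $\sum|a_j|<\eps/2$, and let $\Gamma$ be the lattice they generate. Round the coordinates of $T$ in this basis to adjacent integers at random, preserving their conditional means. This moves $T$ by less than $\eps/2$ and preserves the hypotheses. So, halving $\eps$, we may assume $T\in\Gamma$. Since $\Gamma$ has a basis of steps, there is a $C_0$ such that each $t\in\Gamma$ is a step with constant $C_0|t|$.

Let $E$ be the space of triples $e=(z,w,t)$ with $w$ a variant of $z$, $\sigma(w-z)\in G$ and $t\in\Gamma$. Let $\mu$ be the law of $(Z,W,T)$. Tail events refer to $z$. For triples whose worlds are variants, the \emph{distance} and \emph{increment} from $e$ to $e'$ are $\|w'-w\|$ and $\sigma(w'-w)$. If both triples have laws $\ll\mu$, then $(z,z')$ is a move, so the increment lies in $G$ almost surely.

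\emph{2. Steps lift to $E$.} Let $a$ be a step with constant $C$, let $0<\eta<1$, and let $\nu\ll\mu$ be non-zero. The finitely supported vectors are separable under $\|\cdot\|$. So we can restrict $\nu$ to a set of positive measure on which $w-z$ ranges over a set of diameter less than $\eta/2$. Apply the step, with accuracy $\eta/2$, to the $z$-marginal, and draw the two triples from their conditional laws given $z$. The result is a pair with both laws $\ll\nu$, distance at most $C+1$, and increment within $\eta$ of $a$. Such pairs can be appended as before.

\emph{3. Cycles.} A \emph{cycle} is a tuple $(e_1,\dots,e_n)$ whose worlds are mutual variants and which satisfies, with $e_{n+1}=e_1$,
\begin{gather}
\sum_kt_k=0,\qquad|\sigma(w_{k+1}-w_k)-t_k|<\eps\quad\text{for all }k,\label{e:c1}\\
\sum_k\|w_{k+1}-w_k\|\leq\sum_k(2C_0|t_k|+4).\label{e:c2}
\end{gather}
Let $\nu\leq\mu$ be non-zero, with $\int_Bt\,d\nu=0$ for every tail event $B$. I claim that there is a random cycle all of whose entries have laws $\ll\nu$.

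Under $\nu$, the conditional law of $t$ given $\T$ almost surely has mean zero. By the two facts about convex hulls, some finite list of its atoms, with repetitions, sums to zero. There are only countably many lists. So there are fixed $t^1,\dots,t^q\in\Gamma$ with sum zero, and a tail event $B$ with $\nu(B)>0$, such that $\nu(t=t^j\mid\T)>0$ on $B$ for every $j$. Let $\nu_j$ be the restriction of $\nu$ to $B\cap\{t=t^j\}$. The $\nu_j$ all have the same null tail events.

By Lemma \ref{l:bridge} and appending, there is a random tuple $(b_1,\dots,b_q)$, whose worlds are mutual variants, with $\mathrm{law}(b_j)\ll\nu_j$. The steps are dense in $G$. So, conditioning on an event of positive probability, we may assume for each $j<q$ that the distance from $b_j$ to $b_{j+1}$ is at most a constant $M$, and that the increment is within $\eps/(2q)$ of a fixed step $g_j$. Enlarge $M$ so that it also bounds the distances of the lifted steps $t^j-g_j$.

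The number $M$ may be very large, and we dilute it by long runs of cheap steps. Choose an integer $N\geq\max(2M,1)$ and put $n=qN$. All lifted steps below have accuracy $\min(\eps,1)/(2n)$. Start with $b_1$. At stage $j$, the last entry has law $\ll\mathrm{law}(b_j)$.
\begin{itemize}
\item Append $N-1$ lifted steps $t^j$. The last entry still has law $\ll\mathrm{law}(b_j)$.
\item If $j<q$, append a lifted step $t^j-g_j$, reaching an auxiliary entry with law $\ll\mathrm{law}(b_j)$. From there, draw the next entry using the conditional law of $b_{j+1}$ given $b_j$. Delete the auxiliary entry and begin stage $j+1$.
\end{itemize}
This produces $n$ entries with laws $\ll\nu$. Each stage contributes $N$ entries with $t=t^j$, so $\sum_kt_k=0$. We used $n-1$ lifted steps and $q-1$ bridges, so
\[
\sum_{k<n}|\sigma(w_{k+1}-w_k)-t_k|<\eps.
\]
The increments around a closed loop sum to zero, as do the $t_k$. Hence the closing error at $k=n$ is also less than $\eps$, which proves \eqref{e:c1}. Moreover
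\[
\sum_{k<n}\|w_{k+1}-w_k\|\leq\sum_k(C_0|t_k|+1)+2Mq\leq\sum_k(C_0|t_k|+2).
\]
The closing distance is at most this sum, which proves \eqref{e:c2} and the claim.

\emph{4. Exhaustion.} Apply Lemma \ref{l:exh} to $\mu$ and the set of cycles of all lengths. The entries of a cycle belong to the same tail events, and their $t_k$ sum to zero. So the remainder satisfies $\int_Bt\,d\nu=0$ for all tail events $B$, and by the claim it must be zero. Therefore
\[
\int\sum_k\delta_{(e_k,e_{k+1})}\,d\gamma
\]
is the law of a pair $(e,e')$ with both marginals $\mu$. Identify $e$ with $(Z,W,T)$, and let $\tilde W$ be the $w$-coordinate of $e'$. The increment lies in $G$ by stage 1 and is within $\eps$ of $T$ by \eqref{e:c1}. By \eqref{e:c2}, $\E\|\tilde W-W\|\leq2C_0\E|T|+4$.
\end{proof}

\subsection{Expectation Theorem}

\begin{proof}[Proof of Theorem \ref{t:exp}]
By Lemma \ref{l:cons}, every tame rematching has expected gain $\E X-\E Y$ in (i) and $m$ in (ii). So tame dominance requires these numbers to be positive. Bounded dominance implies tame dominance. It remains to construct the rematchings.

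(ii) Let $D=\sigma(W-W')$. In the flexible case, apply Theorem \ref{t:trans} with $T=m-D$. Then $(\tilde W,W')$ is tame, and its gain is within $\eps$ of $m$. If $m>0$, take $\eps<m$. For grain $h\Z$ and $m>0$, let $D^*$ be an independent bounded random variable with values in $\{0,h,2h,\dots\}$ and mean $m$. Take $T=D^*-D$ and $\eps<h$. The gain is then exactly $D^*$.

(i) \emph{Ladders.} Let $a$ be a step with constant $C$, let $\eps>0$, and let $(\beta_j)_{j\in\Z}$ be positive probabilities. A \emph{ladder} is a sequence $(z^j)_{j\in\Z}$ in which $z^j$ and $z^{j+1}$ are $C$-close, with increment within $\eps2^{-|j|-2}$ of $a$. Thus $\sigma(z^j-z^l)$ is always within $\eps$ of $(j-l)a$. Give a ladder the measure $\ell=\sum_j\beta_j\delta_{z^j}$.

For any probability $\rho\ll P$, take for each $j$ the pair from Lemma \ref{l:tower} with $H=2^{|j|+2}$ and $\eta=\eps2^{-|j|-2}$. Join these pairs into a two-sided Markov chain all of whose marginals are $\rho$. The exceptional events have total probability at most $3/4$. Discarding them leaves a non-zero measure on ladders with load at most $\rho$. So the remainder in Lemma \ref{l:exh} vanishes, and there is a random ladder $(Z^j)$ with
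\begin{equation}
\label{e:ladder}
\sum_j\beta_j\,\mathrm{law}(Z^j)=P.
\end{equation}

\emph{Choosing the rung.} Suppose $\E X>\E Y$. In the flexible case choose a step $a$ with $0<3a<\E X-\E Y$, and put $X'=\lfloor X/a\rfloor-1$ and $Y'=\lceil Y/a\rceil$. For grain $h\Z$ put $a=h$, $X'=X/h$ and $Y'=Y/h$. In both cases $\E X'>\E Y'$, and $|X'|,|Y'|\leq M$ for some integer $M$.

The next calculation is the discrete form of Tarsney's Sufficiency Theorem. The function $\Delta(j)=\Pr(X'\geq j)-\Pr(Y'\geq j)$ on $\Z$ vanishes outside $[-M,M]$ and has positive sum. Choose $r\in(0,1)$ with $r^{2M}\sum\Delta^+\geq\sum\Delta^-$. Let $N$ be independent of the gambles, with $\Pr(N=j)=\beta_j\propto r^{|j|}$. Since $\beta$ varies by a factor of at most $r^{-2M}$ on any interval of length $2M$, for every integer $x$
\[
\Pr(X'+N\geq x)-\Pr(Y'+N\geq x)=\sum_j\Delta(j)\beta_{x-j}\geq0.
\]
Couple the two sums by quantiles, and extend the coupling to copies $(X,N)$ and $(Y,N')$ of the two pairs. Then $X'+N\geq Y'+N'$. Each sum is within $M$ of the same quantile of $\beta$, so $|N-N'|\leq4M$.

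Take a ladder satisfying \eqref{e:ladder} with $\eps=a/2$, independent of all these variables. Put $V=Z^N+X$ and $V'=Z^{N'}+Y$. By \eqref{e:ladder}, $Z^N$ has law $P$ and is independent of $X$, and likewise for $Z^{N'}$ and $Y$. So this is a rematching, and it is bounded because $|N-N'|\leq4M$. In the flexible case its gain is at least
\[
a(X'+1)-aY'+a(N-N')-a/2\geq a/2.
\]
For grain $h\Z$, the ladder's increments lie in $h\Z$ and so are exact. The gain is then $h(X'+N-Y'-N')\geq0$, and it has positive mean.
\end{proof}

\subsection{Sharpness Theorem}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $b=\sup|X|+\sup|Y|$, and choose a step $a>2b$, with constant $C$. Put $p_j=\Pr(2^j\leq R<2^{j+1})$, so that $\sum_j2^jp_j=\infty$. Split the positive integers into consecutive finite blocks $J_1,J_2,\dots$ with $s_n=\sum_{j\in J_n}2^jp_j\geq1$. For $j\in J_n$ put $\theta_j=2^jp_j/s_n$. Let $J_0=\{0\}$ and $\theta_0=1$.

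We construct rematchings $(V^n,V')$ of $Z$ with itself. After round $n$, each pair is either \emph{finished} or at some \emph{level} $j\in J_n$. Level $j$ has probability $2^{-j}\theta_j$. On it, the size is at most $(2^j-1)C$ and the gain is within $(1-2^{-n})a/2$ of $(1-2^j)a$. Begin with $V^0=V'=Z$, at level $0$.

In round $n$, finished pairs are left alone. Each other pair independently picks a target $j\in J_n$ with probability $\theta_j$. Conditional on level $l$ and target $j$, apply Lemma \ref{l:tower} to the law of $V^{n-1}$, with step $2^la$, $H=2^{j-l}$ and $\eta=2^{-n-1}a$. Identify $V^{n-1}$ with $U$, and put $V^n=U'$. This preserves the marginals.

Off the exceptional event, the gain now exceeds $a/2$ and the size is at most $2^{l+1}C$, and we declare the pair finished. On the exceptional event we give it level $j$. The required bounds hold because $(2^l-1)+(2^{j-l}-1)2^l=2^j-1$. Level $j$ has probability
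\[
\sum_{l\in J_{n-1}}2^{-l}\theta_l\cdot\theta_j\cdot2^{l-j}=2^{-j}\theta_j,
\]
as required.

The probability of being unfinished tends to zero, so $V^n$ is eventually equal to some $V$ with law $P$. A pair finishes from level $l\geq1$ with probability at most $2^{-l}\theta_l\leq p_l$. Hence for $x\geq1$,
\[
\Pr(\|V-V'\|>2Cx)\leq\sum_{l:\,2^l>x}p_l\leq\Pr(R>x).
\]
For $x<1$ the right side is $1$. Finally, add copies of $X$ and $Y$, independent of $(V,V')$, to $V$ and $V'$ respectively. The gain exceeds $a/2-b>0$, and the size is stochastically at most $(2C+b)R$.
\end{proof}

\subsection{Aggregation Theorem}

\begin{proof}[Proof of Theorem \ref{t:agg}]
Identify the states with the unit vectors of $\R^S$. Then $\sigma(w-w')$ is the difference in head counts, and it lies in $L=\{v\in\Z^S:\sum_sv_s=0\}$. It is zero exactly when $w$ is a finite permutation of $w'$. The two definitions of tameness agree, and $m(W,W')=\E\sigma(W-W')$. By Theorem \ref{t:hom}(iii), the background has grain $L$.

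Since the conditional probabilities of all states are positive, the variants of the members of a null set form a null set. Also, each state almost surely occurs infinitely often, since this is a tail event of positive probability.

\emph{The axiology is almost surely determined by head counts.} Any Borel set $A$ invariant under finite permutations has probability $0$ or $1$. (This is an instance of the property studied by \citealp{schmidt97}.) Otherwise Lemma \ref{l:bridge} gives a move from $A$ to $A^c$, and by conditioning we may fix its increment $g$. Appending the step $-g$ within $A^c$ then yields a finite permutation that leads from $A$ to $A^c$, a contradiction.

For $v\in L$, let $A_v$ be the set of $w'$ that have a variant $w\succcurlyeq w'$ with $\sigma(w-w')=v$. It is Borel, since there are countably many finite alterations. By anonymity it is invariant under finite permutations, and if one such variant is at least as good as $w'$, all are. Let $K=\{v:P(A_v)=1\}$. Discarding a null set and its variants, we obtain a tail event $\Omega_0$ of probability $1$, in whose worlds each state occurs infinitely often, such that for variants in $\Omega_0$,
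\[
w\succcurlyeq w'\iff\sigma(w-w')\in K.
\]
Every option lies in $\Omega_0$ almost surely. Reflexivity and transitivity show that $K$ contains $0$ and is closed under addition. So its convex hull $\mathcal K$ is a convex cone. Note also that
\begin{equation}
\label{e:sat}
v\in K\text{ and }-v\in\mathcal K\ \Longrightarrow\ -v\in K.
\end{equation}
Indeed, taking rational coefficients gives $-nv\in K$ for some $n\geq1$, and $-v=-nv+(n-1)v$.

\emph{Dominance.} Write $m=m(W,W')$. If a tame rematching has its gain in $K$ almost surely, then $m\in\mathcal K$, by Lemma \ref{l:cons} and the first fact about convex hulls. Conversely, if $m\in\mathcal K$, take an independent, finitely valued $D^*\in K$ with mean $m$. Theorem \ref{t:trans}, with $T=D^*-\sigma(W-W')$ and $\eps<1$, gives a tame rematching with gain $D^*$.

Now let $D\in K$ be the gain of any such rematching. If its worlds are almost surely equally good, then $-D\in K$, so $-m\in\mathcal K$. Conversely, suppose $-m\in\mathcal K$, and let $D=v$ with probability $p>0$. Then $-pv=-m+\E[D;D\neq v]\in\mathcal K$, so $-v\in K$ by \eqref{e:sat}. Thus the worlds are almost surely equally good. This proves the stated equivalence.

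\emph{The complete case.} The further hypotheses give $K\cup-K=L$ and $K\neq L$. So some $v\in K$ has $-v\notin K$, and by \eqref{e:sat} the cone $\mathcal K$ is a proper subset of the span of $L$. Hence there is a non-constant $u\in\R^S$ with $u\cdot x\geq0$ on $\mathcal K$. Every $v\in L$ with $u\cdot v>0$ has $-v\notin K$, and so belongs to $K$. Therefore $\mathcal K$ contains all rational points of the open half-space $\{u\cdot x>0\}$ in the span of $L$, and by convexity it contains that whole half-space. Since $u\cdot m=\E\sum_i(u(W_i)-u(W'_i))$, the last assertion follows.
\end{proof}

\end{document}
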